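\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}

\title[The quenched compound Poisson law at periodic points]{A short proof of the quenched compound Poisson law at periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Haydn and Todd: on a random subshift with $\psi$-mixing sample measures, the number of visits to a small cylinder about a periodic point is asymptotically P\'olya-Aeppli distributed for almost every realisation. The generating function is factored over blocks of time, and its limit is found from one telescoping sum and one variance estimate. The proof also lowers the polynomial mixing rate that is needed. An example shows that the new exponent, when it exceeds $1$, cannot be lowered further.
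\end{abstract}

\section{Introduction}\label{sec:intro}

In a mixing dynamical system, visits to a small neighbourhood of a periodic point come in clusters. Hirata~\cite{Hir} found the effect of this on the first return time for Axiom~A systems. Haydn and Vaienti~\cite{HV} showed that for $\psi$-mixing measures the number of visits has a compound Poisson limit with geometric cluster sizes, the P\'olya-Aeppli distribution.

For random subshifts, a quenched law for the first entry time was obtained by Rousseau, Saussol and Varandas~\cite{RSV} at typical points and by Rousseau and Todd~\cite{RT} at periodic points. Haydn and Todd~\cite{HT} then proved the quenched P\'olya-Aeppli law. They compute all factorial moments by classifying and counting patterns of return times, and they import a strong law of large numbers from~\cite{RSV}. Later quenched results are proved under different hypotheses. Crimmins and Saussol~\cite{CS} treat non-periodic points on a random time scale. Compound Poisson limits for random maps have been obtained by Freitas, Freitas, Magalh\~aes and Vaienti~\cite{FFMV} using Laplace transforms, by Atnip, Froyland, Gonz\'alez-Tokman and Vaienti~\cite{AFGV} using spectral perturbation, and by Amorim, Haydn and Vaienti~\cite{AHV} using a block approximation.

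Here we prove the theorem of~\cite{HT} directly from the mixing conditions. We cut time into blocks and work with the single bounded function $h=1-z^S$, where $S$ is the number of visits in one block. The quenched generating function is close to $e^{-Y}$, where $Y$ is the sum over the blocks of the sample means of $h$. A variance estimate replaces $Y$ by its expectation, which involves only the stationary marginal measure and is computed by telescoping. There are no higher moments, no return patterns, and no separate estimates for clusters of different sizes.

The ingredients have precedents. Factoring a transform over separated blocks is classical in extreme value theory; see Hsing, H\"usler and Leadbetter~\cite{HHL}. The variance argument is modelled on \cite[Lemma~9]{RSV} and \cite[Lemma~4.5]{RT}, and the cylinder estimates follow Galves and Schmitt~\cite{GS} and \cite[Lemma~2.1]{RT}. The closest earlier strategy is that of~\cite{AHV}, which also combines blocks with a Borel-Cantelli argument and recovers entry statistics from return statistics. Generating functions have recently been used for deterministic Poisson laws in~\cite{KKP}. The saving in the present proof comes from applying the variance estimate to $h$ itself. None of these results is used below, and the only limit theorem we quote is the continuity theorem for generating functions.

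\subsection{Setting and conditions}\label{sec:setting}

Let $(\Omega,\theta,\PP)$ be an invertible ergodic probability preserving system, and let $\sigma$ be the shift on $\Sigma=\N^{\N_0}$. Let $\mu_\omega$, $\omega\in\Omega$, be the sample measures of an invariant measure of a random subshift of finite type over $\theta$. All we need is that they form a measurable family of probability measures on $\Sigma$ with
$$
\sigma_*\mu_\omega=\mu_{\theta\omega}
$$
almost surely. The marginal measure $\mu=\int\mu_\omega\,d\PP$ is then $\sigma$-invariant. We write $\mu(f)=\int f\,d\mu$, and $\EE$ for expectation under $\PP$. Statements about $\mu_\omega$ are meant outside a fixed null set.

Let $\psi:\N\to[0,\infty)$ be non-increasing with limit $0$. In the following conditions $n,k\ge1$, the set $U$ is any union of $n$-cylinders, and $V$ is any measurable set.

\medskip
\noindent (i) $\bigl|\mu_\omega(U\cap\sigma^{-n-k}V)-\mu_\omega(U)\mu_{\theta^{n+k}\omega}(V)\bigr|\le\psi(k)\,\mu_\omega(U)\mu_{\theta^{n+k}\omega}(V)$.

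\smallskip
\noindent (ii) $\bigl|\mu(U\cap\sigma^{-n-k}V)-\mu(U)\mu(V)\bigr|\le\psi(k)$.

\smallskip
\noindent (iii) For some $\eta_0\in(0,1)$ and all large $n$, every $n$-cylinder of positive $\mu$-measure has measure at least $\eta_0^n$.

\smallskip
\noindent (iv) There is $\gamma<1$ such that $\mu_\omega(C)\le\gamma$ for every $\omega$ and every $1$-cylinder $C$.

\medskip
\noindent For infinite alphabets, (ii) and (iii) are replaced by

\medskip
\noindent (ii$'$) $\bigl|\mu(U\cap\sigma^{-n-k}V)-\mu(U)\mu(V)\bigr|\le\psi(k)\,\mu(U)\mu(V)$.

\medskip
\noindent Since $f=\int_0^1\chi_{\{f>s\}}\,ds$ when $0\le f\le1$, the mixing inequalities remain true with $\chi_U$ and $\chi_V$ replaced by functions with values in $[0,1]$, the first depending only on the first $n$ coordinates.

We always assume (i) and (iv), and we fix any $\eta_1\in(0,1)$ such that, for all large $n$ and uniformly in $\omega$,
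\begin{equation}\label{eq:small}
\mu_\omega(C)\le\eta_1^n\quad\text{for every $n$-cylinder $C$.}
\end{equation}
To see that one exists, choose $k$ with $\gamma'=(1+\psi(k))\gamma<1$. Keeping only every $(k+1)$st coordinate of $C$ and applying (i) repeatedly gives $\mu_\omega(C)\le(\gamma')^{n/(k+1)}$. Under (iii) we put $\rho=\log\eta_0/\log\eta_1$, so that $\rho\ge1$. The mixing rate will satisfy one of two hypotheses.

\medskip
\noindent (A) Conditions (ii) and (iii) hold, and $\psi(k)k^q\to0$ for some $q>\max\{1,\rho-1\}$.

\smallskip
\noindent (B) Condition (ii$'$) holds, and $\psi(k)k^q\to0$ for some $q>0$.

\medskip
Throughout, $x$ is a periodic point of minimal period $m$ and $A_n$ is the $n$-cylinder containing $x$. We assume that $\mu(A_n)>0$ for all $n$ and that
$$
\vartheta=\lim_{n\to\infty}\frac{\mu(A_{n+m})}{\mu(A_n)}
$$
exists. By \eqref{eq:small} we have $\vartheta<1$, and we put $\Theta=1-\vartheta$. For $t>0$ let
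$$
\zeta_n^x=\sum_{j=1}^{N_n}\chi_{A_n}\circ\sigma^j,\qquad N_n=\left[\frac{t}{\mu(A_n)}\right].
$$
Theorem~\ref{thm:main} states that, under (A) or (B),
$$
\mu_\omega(\zeta_n^x=r)\longrightarrow e^{-\Theta t}P_r(\Theta t,\vartheta)
$$
for almost every $\omega$, where the polynomials $P_r$ are recalled in Section~\ref{sec:PA}.

Case (A) is \cite[Theorem~7]{HT} (we refer to the arXiv version), and case (B) is the countable alphabet variant mentioned in the introduction of that paper. Two misprints in the statement there have to be corrected. First, the prefactor appears as $e^{-t}$. It must be $e^{-\Theta t}$, since the printed values sum to $e^{-\vartheta t}$ rather than $1$. Secondly, the condition on the rate appears as $q>2/\rho$, whereas \cite[Theorem~2.2]{RT}, whose conditions are adopted in~\cite{HT}, has $q>2\rho$. The inequality in (A) follows from $q>2\rho$ for every $\rho$, and it follows from $q>2/\rho$ when $\rho\le2$. When $\rho>2$ the condition $q>2/\rho$ is not sufficient, by Proposition~\ref{prop:example} with $q=1$. Thus Theorem~\ref{thm:main} covers the intended rate in all cases, and it covers the printed rate for every $\rho$ for which that rate suffices.

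\subsection{Structure of the paper}

Section~\ref{sec:gf} recalls the limiting distribution and defines the blocks. In Section~\ref{sec:block} we compute the mean of $h$, which is the only place where periodicity is used. The variance estimate and the main theorem are in Section~\ref{sec:distribution}. Section~\ref{sec:example} contains the example on the mixing rate, which plays no part in the proof.

\section{Generating functions and blocks}\label{sec:gf}

\subsection{The P\'olya-Aeppli distribution}\label{sec:PA}

Put $P_0=1$ and, for $r\ge1$,
$$
P_r(s,\vartheta)=\sum_{j=1}^r\binom{r-1}{j-1}\vartheta^{r-j}(1-\vartheta)^j\frac{s^j}{j!}.
$$
This is the coefficient of $z^r$ in $\exp\bigl(s(1-\vartheta)z/(1-\vartheta z)\bigr)$. Hence the P\'olya-Aeppli distribution $e^{-\Theta t}P_r(\Theta t,\vartheta)$, $r\ge0$, has generating function $e^{-\Lambda}$, where
$$
\Lambda=\Lambda(t,z)=\frac{\Theta t\,(1-z)}{1-\vartheta z}.
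$$
The continuity theorem \cite[Section~XI.6]{Fel} says that probability distributions on $\N_0$ converge termwise to a given distribution if their generating functions converge to its generating function for every $z\in(0,1)$. So our aim is to show that $\mu_\omega(z^{\zeta_n^x})\to e^{-\Lambda}$.

\subsection{Blocks}\label{sec:blocks}

Fix $t>0$, $z\in(0,1)$ and $\lambda\in(1,1/\eta_1)$. Under (A) we have $\eta_1^{q+1}<\eta_0$, so we can and do take $\lambda$ with
\begin{equation}\label{eq:lambda}
\eta_0\lambda^{q+1}>1.
\end{equation}
From now on $n$ is large, $A=A_n$ and $N=N_n$. Put
$$
g=[\lambda^n],\qquad b=g-2n,\qquad K=[N/g],\qquad \eps_n=g\eta_1^n+n/g,
$$
and note that $\eps_n\to0$ exponentially fast. The \emph{blocks} are the sets of times $kg+1,\dots,kg+b$, for $0\le k<K$. They cover almost all of the observation time, since $Kg\mu(A)\le t$ gives
\begin{equation}\label{eq:gaps}
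0\le(N-Kb)\mu(A)\le(g+2nK)\mu(A)\le(1+2t)\eps_n.
\end{equation}
In particular $Kb\mu(A)\to t$. Finally, let
$$
S_i=\sum_{j=1}^i\chi_A\circ\sigma^j,\qquad h=1-z^{S_b}.
$$
The function $h$ depends only on the first $g-n$ coordinates, and $0\le h\le\min\{1,S_b\}$. With \eqref{eq:small} this gives
\begin{equation}\label{eq:hsmall}
\mu_\omega(h)\le\eps_n,\qquad K\mu(h)\le t.
\end{equation}

\section{Returns within one block}\label{sec:block}

Let $\mu_A$ be $\mu$ conditioned on $A$, and let $R=S_{[n/2]}$ be the number of short returns. The first lemma says that $R$ is asymptotically geometric and that other returns within a block are unlikely.

\begin{lemma}\label{lem:returns}
As $n\to\infty$, we have $\mu_A(R\ge u)\to\vartheta^u$ for each integer $u\ge0$, and $\mu_A(S_b\ne R)\to0$.
\end{lemma}

\begin{proof}
Suppose that $1\le j\le n/2$ and $A\cap\sigma^{-j}A\ne\emptyset$. Then the $m$-periodic sequences $x$ and $\sigma^jx$ agree in their first $n-j\ge m$ coordinates. They are therefore equal, and $m$ divides $j$. For $um\le n/2$ we have $A\cap\sigma^{-um}A=A_{n+um}$, and these sets decrease with $u$. Hence $A\cap\{R\ge u\}=A_{n+um}$, which gives the first claim.

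Now let $j>n/2$. The set $\sigma^{-j}A$ prescribes $\min\{j-1,n\}$ consecutive coordinates with index greater than $n$. Applying (i) and \eqref{eq:small}, and integrating over $\omega$, we get $\mu_A(\sigma^{-j}A)\le(1+\psi(1))\eta_1^{\min\{j-1,n\}}$. Summing over $n/2<j\le b$ yields
$$
\mu_A(S_b\ne R)\le(1+\psi(1))\bigl(n\eta_1^{n/2-1}+\eps_n\bigr)\longrightarrow0.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:mean}
As $n\to\infty$, we have $K\mu(h)\to\Lambda$.
\end{lemma}

\begin{proof}
Removing the terms of $S_b$ one at a time, starting with the first, gives the telescoping identity
$$
1-z^{S_b}=(1-z)\sum_{j=1}^b\bigl(\chi_A\,z^{S_{b-j}}\bigr)\circ\sigma^j.
$$
As $\mu$ is invariant,
$$
K\mu(h)=(1-z)\cdot Kb\mu(A)\cdot\frac1b\sum_{i=0}^{b-1}\mu_A(z^{S_i}).
$$
For $n/2\le i<b$ we have $R\le S_i\le S_b$. So by Lemma~\ref{lem:returns}, uniformly in these $i$,
$$
\mu_A(z^{S_i})=\mu_A(z^R)+o(1)\longrightarrow\sum_{u\ge0}\Theta\vartheta^uz^u=\frac{\Theta}{1-\vartheta z}.
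$$
The other indices $i$ form a vanishing proportion, and $Kb\mu(A)\to t$.
\end{proof}

\section{The quenched distribution at a periodic point}\label{sec:distribution}

For $0\le k<K$ put
$$
h_k=h\circ\sigma^{kg},\qquad a_k(\omega)=\mu_\omega(h_k)=\mu_{\theta^{kg}\omega}(h),\qquad Y_n=\sum_{k=0}^{K-1}a_k.
$$

\begin{lemma}\label{lem:lln}
Under (A) or (B), $Y_n\to\Lambda$ almost surely.
\end{lemma}

\begin{proof}
The $a_k$ form a stationary sequence with mean $\mu(h)$, so $\EE Y_n\to\Lambda$ by Lemma~\ref{lem:mean}. It suffices to show that $\var Y_n$ is summable in $n$, for then $\sum_n(Y_n-\EE Y_n)^2$ is almost surely finite.

By \eqref{eq:hsmall}, $\cov(a_k,a_l)\le\EE(a_ka_l)\le\eps_n\mu(h)$. So the pairs with $|k-l|\le1$ contribute at most $3t\eps_n$ to the variance. For $d\ge2$, the coordinates on which $h_0$ and $h_d$ depend are separated by a gap of at least $(d-1)g$. Put $\psi_d=\psi((d-1)g)$. Integrating (i) over $\omega$ gives
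\begin{equation}\label{eq:pair}
\bigl|\mu(h_0h_d)-\EE(a_0a_d)\bigr|\le\psi_d\,\EE(a_0a_d).
\end{equation}

Under (A), combining \eqref{eq:pair} with (ii) gives $\cov(a_0,a_d)\le2\psi_d$. Since $q>1$, and $K\le t\eta_0^{-n}/g$ by (iii),
$$
\var Y_n\le3t\eps_n+4K\sum_{d\ge2}\psi_d=3t\eps_n+O\bigl(\eta_0^{-n}g^{-q-1}\bigr).
$$
This is summable by \eqref{eq:lambda}.

Under (B), combining \eqref{eq:pair} with (ii$'$) gives $(1-\psi_d)\EE(a_0a_d)\le(1+\psi_d)\mu(h)^2$. Once $\psi(g)\le1/2$ it follows that $\cov(a_0,a_d)\le4\psi(g)\mu(h)^2$. Hence $\var Y_n\le3t\eps_n+4t^2\psi(g)$, which is again summable.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that the sample measures of a random subshift satisfy (i) and (iv), and that (A) or (B) holds. Let $x$ be a periodic point for which the limit $\vartheta$ exists, and let $\Theta=1-\vartheta$. Then for $\PP$-almost every $\omega$, all $t>0$ and all $r\ge0$,
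$$
\mu_\omega(\zeta_n^x=r)\longrightarrow e^{-\Theta t}P_r(\Theta t,\vartheta)\qquad\text{as }n\to\infty.
$$
\end{theorem}

\begin{proof}
Fix $t$ and $z$, and let $\xi_n=\sum_{k=0}^{K-1}S_b\circ\sigma^{kg}$ count the visits made during the blocks. Then $\zeta_n^x-\xi_n\ge0$, and $\mu(\zeta_n^x-\xi_n)=(N-Kb)\mu(A)$ is summable in $n$ by \eqref{eq:gaps}. Therefore, almost surely,
\begin{equation}\label{eq:discard}
\bigl|\mu_\omega(z^{\zeta_n^x})-\mu_\omega(z^{\xi_n})\bigr|\le\mu_\omega(\zeta_n^x-\xi_n)\longrightarrow0.
\end{equation}

Let $f_k=\prod_{l=k}^{K-1}(1-h_l)$, so that $f_0=z^{\xi_n}$, $f_K=1$ and $f_k=f_{k+1}-h_kf_{k+1}$. The coordinates on which $h_k$ and $f_{k+1}$ depend are separated by a gap of at least $n$, so (i) gives
$$
\bigl|\mu_\omega(f_k)-(1-a_k)\mu_\omega(f_{k+1})\bigr|\le\psi(n)a_k.
$$
Also $|1-a_k-e^{-a_k}|\le a_k^2\le\eps_na_k$ by \eqref{eq:hsmall}. Replacing $1-a_k$ by $e^{-a_k}$ and iterating over $k$, we obtain
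$$
\bigl|\mu_\omega(z^{\xi_n})-e^{-Y_n(\omega)}\bigr|\le(\psi(n)+\eps_n)\,Y_n(\omega).
$$
By Lemma~\ref{lem:lln} and \eqref{eq:discard}, $\mu_\omega(z^{\zeta_n^x})\to e^{-\Lambda(t,z)}$ almost surely.

Outside one null set this holds for all rational $t$ and $z$. It then holds for all $t>0$ and $z\in(0,1)$, because $\mu_\omega(z^{\zeta_n^x})$ is monotone in each variable and $\Lambda$ is continuous. The continuity theorem completes the proof.
\end{proof}

\section{An example}\label{sec:example}

We show that the exponent $\rho-1$ in (A) cannot be lowered. In the example, the measure $\mu(A_n)$ comes from long stretches of the environment which are too rare to be met within the observation time.

\begin{proposition}\label{prop:example}
Let $\rho>1$ and $0<q<\rho-1$. There is a random subshift satisfying (i)--(iv), with $\log\eta_0/\log\eta_1=\rho$ and $\psi(k)k^q\to0$, and a fixed point $x$ for which $\vartheta$ exists, such that for each $t>0$ and almost every $\omega$ we have $\mu_\omega(\zeta_n^x=0)=1$ for all large $n$.
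\end{proposition}

\begin{proof}
Choose $\beta\in(q,\rho-1)$ and an integer $M\ge3$ so large that
$$
(2M)^q<M^\beta\qquad\text{and}\qquad 2M^{\beta+1}<(M-1)^\rho.
$$
For $j\ge1$ put $\ell_j=(j+1)(2M)^j$ and $p_j=(2M^{\beta+1})^{-j}$. Then $p=\sum_jp_j<1/5$, so $e^p<2$.

Let $\omega=(\omega_{i,j})_{i\in\Z,\,j\ge1}$ consist of independent Poisson variables, where $\omega_{i,j}$ has mean $p_j$. Let $\theta$ be the shift in $i$, which is invertible and ergodic. We regard $\omega$ as a collection of intervals containing $\omega_{i,j}$ copies of $[i,i+\ell_j]$, and say that these have \emph{type} $j$. Call a site $s\in\Z$ \emph{open} if it lies in exactly one interval $[i,i+\ell_j]$ of the collection and $j+1$ does not divide $s-i$.

Let $\mu_\omega$ be the product measure on the full shift $\{1,\dots,M\}^{\N_0}$ whose $s$th factor is uniform on $\{1,\dots,M\}$ if $s$ is open, and uniform on $\{2,\dots,M\}$ otherwise. Then $\sigma_*\mu_\omega=\mu_{\theta\omega}$, condition (i) holds for any $\psi$, and (iv) and \eqref{eq:small} hold with $\gamma=\eta_1=1/(M-1)$.

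\emph{Condition (ii).} The quantity to be bounded is the covariance of $\mu_\omega(U)$ and $\mu_\omega(\sigma^{-n-k}V)$. These variables take values in $[0,1]$, and depend only on the intervals meeting $(-\infty,n-1]$ and $[n+k,\infty)$ respectively. Deleting all intervals that meet both half-lines makes them independent, and changes them with probability at most $\sum_{j:\,\ell_j>k}p_j\ell_j$. So (ii) holds with
$$
\psi(k)=3\sum_{j:\,\ell_j>k}p_j\ell_j.
$$
The series $\sum_jp_j\ell_j^{1+q}$ converges because $(2M)^q<M^\beta$, and hence $\psi(k)k^q\to0$.

\emph{Condition (iii) and the limit $\vartheta$.} The endpoints of an interval are never open, so consecutive open sites lie in the same interval. Thus the sites $0,\dots,n-1$ are all open exactly when only one interval meets them and, if $j$ is its type, they lie in one of its $(2M)^j$ runs of $j$ sites between successive multiples of $j+1$ (counted from its left endpoint). This event has probability
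$$
\exp\Bigl(-\sum_{j\ge1}p_j(\ell_j+n)\Bigr)\sum_{j\ge n}(j-n+1)(2M)^jp_j=c\,\bigl(e^{-p}M^{-\beta}\bigr)^n
$$
for a constant $c>0$. For $x=111\cdots$ we therefore have $\mu(A_n)=c\vartheta^n$ with $\vartheta=e^{-p}M^{-\beta-1}$, and every $n$-cylinder on the $M$ symbols has at least this measure. Since $\vartheta>(M-1)^{-\rho}$, condition (iii) holds with $\eta_0=\eta_1^\rho$.

\emph{Absence of visits.} If $\mu_\omega(\zeta_n^x>0)>0$, then a run of $n$ open sites starts in $[1,N_n]$, so some interval of type at least $n$ meets $[1,N_n]$. As $N_n=O(\vartheta^{-n})$, this has probability at most
$$
\sum_{j\ge n}p_j(\ell_j+N_n)=O\bigl(nM^{-\beta n}+(e^p/2)^n\bigr).
$$
The bound is summable in $n$, and the Borel-Cantelli lemma finishes the proof.
\end{proof}

\end{document}
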